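\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dkl}{\mathrm{D_{KL}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The size of the naive mean-field gap in high-dimensional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the error of the naive mean-field approximation to the log-normalizing constant in Bayesian linear regression with a product prior. Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of the off-diagonal part $A$ of the Gram matrix, and set $T=\sum_i\min(\lambda_i^2,|\lambda_i|)$. If the column norms are bounded above and below and the data follow the model, the expected error is of exact order $T$, for every non-degenerate prior with a finite logarithmic moment. Thus the approximation is correct to leading order if and only if the nuclear norm of $A$ is $o(p)$. For bounded priors, we show that the error is $O(T\log(2+p/T))$ for every design and every response, and that this is optimal. Finally, for any design with correlation matrix $C$, the supremum of the expected error over all priors lies between $-\frac12\log\det C$ and $-\log\det C$.
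\end{abstract}

\section{Introduction}
Bayesian inference in the linear model
\[
\y=\X\beta+\varepsilon
\]
requires a $p$-dimensional integral, which is rarely available in closed form. Naive mean-field variational Bayes replaces the posterior by the nearest product distribution in Kullback--Leibler divergence. The method is fast and widely used \cite{BKM,CS,WJ}. The divergence that remains, which we call the \emph{mean-field gap}, is also the error that the method makes in the log-normalizing constant. Two questions arise:
\begin{enumerate}
\item For which designs and priors is the gap negligible?
\item How large is the gap, as a function of the design?
\end{enumerate}

Mukherjee and Sen \cite[Theorem 1]{MS} gave a sufficient condition for the first question. Let $A$ be the off-diagonal part of $\X^\T\X$. If the prior has bounded support and
\begin{equation}\label{eq:MS}
\tr(A^2)=o(p),\qquad \sup_{u\in[-1,1]^p}\|Au\|_1=O(p),
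\end{equation}
then the gap is $o(p)$. They also derived a law of large numbers under the posterior, and left unbounded priors as an open problem. Later work conjectured that the trace condition is nearly necessary for designs of bounded spectral norm \cite{MSS}.

In this paper we give matching upper and lower bounds on the gap, for a class of priors that includes spike-and-slab, Laplace, horseshoe and Cauchy priors. Both questions are answered by the quantity $T(A)=\sum_i\min(\lambda_i(A)^2,|\lambda_i(A)|)$.

\subsection{Contributions}
\begin{itemize}
\item[(i)] In Theorem \ref{thm:main}, we show that the expected gap is of exact order $T(A)$ when the column norms are bounded above and below. The lower bound holds for every prior that is not a point mass. The upper bound needs only a logarithmic moment. This gives a necessary and sufficient condition for the accuracy of the approximation (Corollary \ref{cor:iff}).
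\item[(ii)] In Theorem \ref{thm:free}, we bound the expected gap with no assumption on the prior or the design. The bound is within a factor of two of the worst case, for every design.
\item[(iii)] In Theorem \ref{thm:det}, we return to the deterministic setting of \cite{MS}. We bound the gap by a constant times $T(A)\log(2+p/T(A))$, uniformly in the response, and show that this is optimal. The law of large numbers of \cite{MS} follows under weaker hypotheses. Theorem \ref{thm:converse} is a converse for fixed data, which shows that the trace condition is necessary for designs of bounded spectral norm.
\item[(iv)] We apply these results to Gaussian and equicorrelated designs.
\end{itemize}

\subsection{Non-linear large deviations and related results}
The proof in \cite{MS} builds on the non-linear large deviations of Chatterjee and Dembo \cite{CD}, and on \cite{BM,Yan}. Quantitative bounds for quadratic Gibbs measures appear in \cite{JKR,Eldan,Augeri}. Augeri \cite{Augeri} bounds the gap by $O(\sqrt{p\,\tr(A^2)})$ for $\pm1$ spins. Eldan \cite{Eldan} bounds it by a log-determinant involving the covariance of the Gibbs measure. For bounded spins, he deduces bounds in terms of Schatten norms, including $O(\sqrt{p\|A\|_*})$ for the nuclear norm. The \emph{sufficiency} of $\|A\|_*=o(p)$ is therefore a consequence of his work for bounded priors. After averaging over the data, the same is true for priors of finite variance. These bounds are of first order in the small eigenvalues of $A$, whereas the gap is of second order.

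Second-order bounds are known under structural assumptions. Lacker, Mukherjee and Yeung \cite{LMY} obtain $O(\tr(A^2))$ for strongly log-concave measures, and Deb and Mukherjee \cite{DM} treat ferromagnets on approximately regular graphs. For weakly correlated designs, \cite{LDM,LD} prove limit theorems for the posterior and for variational empirical Bayes. The latter paper admits some unbounded priors, with all moments finite.

Less is known about lower bounds. For i.i.d.\ Gaussian designs with $p$ proportional to $n$, Qiu \cite{Qiu} computes the limiting mean-field value under a convexity assumption, and exhibits a gap by evaluating it numerically. In that regime the TAP free energy is the appropriate replacement \cite{CFLM}. We are not aware of an earlier lower bound for general designs and priors.

\subsection{Setup}
We observe $\y\in\R^n$ and a matrix $\X\in\R^{n\times p}$ with no zero column. For a probability measure $\pi$ on $\R$, the Bayesian model is
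\begin{equation}\label{eq:model}
\beta\sim\pi^{\otimes p},\qquad \y=\X\beta+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n).
\end{equation}
The variance $\sigma^2$ is known. Dividing $\X$ and $\y$ by $\sigma$, we take $\sigma=1$ throughout. The symbols $\P$ and $\E$ refer to \eqref{eq:model} with $\X$ fixed. We write
\[
\X^\T\X=D+A,\qquad D=\mathrm{diag}(d_1,\dots,d_p),\qquad C=D^{-1/2}\X^\T\X D^{-1/2},\qquad \z=\X^\T\y,
\]
where $A$ has zero diagonal. The posterior and its normalizing constant are
\[
\mu(\mathrm d\beta)=\frac1{Z_p}e^{-\frac12\|\y-\X\beta\|^2}\pi^{\otimes p}(\mathrm d\beta),\qquad
Z_p=\int e^{-\frac12\|\y-\X\beta\|^2}\pi^{\otimes p}(\mathrm d\beta).
\]
For a probability measure $Q$ on $\R^p$, set
\begin{equation}\label{eq:elbo}
\cL(Q)=-\tfrac12\E_Q\|\y-\X\beta\|^2-\dkl(Q\|\pi^{\otimes p})=\log Z_p-\dkl(Q\|\mu).
\end{equation}
Let $R_p$ be the supremum of $\cL(Q)$ over product measures. The mean-field gap is
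\[
\Delta_p=\log Z_p-R_p=\inf_{Q=\prod_iQ_i}\dkl(Q\|\mu).
\]
This is the quantity studied in \cite{MS}, whose normalization shifts $\log Z_p$ and $R_p$ by the same amount. It is finite and upper semicontinuous in $\y$, and depends on the data only through $(\X^\T\X,\z)$.

\begin{definition}
Let $\psi(x)=\min(x^2,|x|)$. For a symmetric matrix $H$, set $T(H)=\tr\,\psi(H)$. For $s\ge0$, let $I_\pi(s)$ be the mutual information between $b\sim\pi$ and $\sqrt s\,b+g$, where $g\sim N(0,1)$ is independent of $b$.
\end{definition}

Functions of symmetric matrices are defined spectrally. We denote the operator, Frobenius and nuclear norms by $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. By Cauchy--Schwarz,
\begin{equation}\label{eq:nuclear}
T(A)\le \tr(A^2),\qquad T(A)\le\|A\|_*\le T(A)+\sqrt{p\,T(A)}.
\end{equation}
In particular, $T(A)=o(p)$ if and only if $\|A\|_*=o(p)$.

\medskip\noindent\textbf{Outline:} Section \ref{sec:results} states the results, Section \ref{sec:disc} lists their limitations, and Section \ref{sec:proofs} proves the theorems. The corollaries are proved in the Appendix.

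\section{Results}\label{sec:results}

\subsection{Validity of the naive mean-field approximation}
\begin{theorem}\label{thm:main}
Let $\pi$ be a probability measure on $\R$ that is not a point mass. Let $\kappa\ge1$, and suppose that $\max_id_i\le\kappa$.
\begin{enumerate}
\item[(i)] There exists $c>0$, depending only on $(\pi,\kappa)$, such that
\[
\E\Delta_p\ge c\,T(A),\qquad \P\big(\Delta_p<c\,T(A)\big)\le e^{-c\,T(A)}.
\]
\item[(ii)] If $I_\pi(\kappa)<\infty$, then $\E\Delta_p\le(1+4I_\pi(\kappa))\,T(C-I)$.
\end{enumerate}
Consequently, if $\int\log(1+|x|)\,\pi(\mathrm dx)<\infty$ and $\kappa^{-1}\le d_i\le\kappa$ for all $i$, then
\begin{equation}\label{eq:order}
c\,T(A)\le\E\Delta_p\le K\,T(A),
\end{equation}
where $K$ also depends only on $(\pi,\kappa)$.
\end{theorem}

The theorem is non-asymptotic. It allows singular designs, $p>n$, and arbitrarily large $\|\X\|$.

\begin{corollary}\label{cor:iff}
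Fix $\pi$ and $\kappa$, and consider a sequence of designs satisfying the hypotheses of \eqref{eq:order}. The following are equivalent as $p\to\infty$:
\[
\text{(a) } \|A\|_*=o(p);\qquad \text{(b) } \E\Delta_p=o(p);\qquad \text{(c) } \Delta_p/p\to0\text{ in probability}.
\]
Further, $\E\Delta_p\to0$ if and only if $\tr(A^2)\to0$. If $\pi$ is supported on $[-1,1]$, then (a)--(c) are equivalent without the lower bound on the $d_i$, and they are also equivalent to $\sup_{\y}\Delta_p=o(p)$.
\end{corollary}

\begin{remark}
Part (i) needs an upper bound on the $d_i$. Take a prior on two points and $\X=t\X_0$, where $\X_0$ has full column rank and non-orthogonal columns. Using point masses for $Q$ shows that $\E\Delta_p$ is at most the conditional entropy of $\beta$ given $\y$. This tends to zero as $t\to\infty$, while $T(A)\to\infty$.
\end{remark}

\subsection{A bound that is free of the prior}
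For a Gaussian prior $N(0,\tau^2)$, the gap has the well-known form
\begin{equation}\label{eq:gauss}
\Delta_p=\tfrac12\sum_i\log(\tau^{-2}+d_i)-\tfrac12\log\det(\tau^{-2}I+\X^\T\X),
\end{equation}
which tends to $-\frac12\log\det C$ as $\tau\to\infty$. Our next result says that no prior does much worse.

\begin{theorem}\label{thm:free}
For every design and every probability measure $\pi$ on $\R$,
\begin{equation}\label{eq:free}
\E\Delta_p\le-\tfrac12\log\det C+\tfrac12\|C^{1/2}-I\|_F^2\le-\log\det C.
\end{equation}
Moreover,
\[
\sup_\pi\big(-\log\E e^{-\Delta_p}\big)=-\tfrac12\log\det C\le\sup_\pi\E\Delta_p\le-\log\det C.
\]
\end{theorem}

Thus the expected gap is $o(p)$ uniformly over all priors if and only if $\log\det C=o(p)$. The prior may depend on $p$ in this statement, and the columns may have any scaling.

\subsection{Bounded priors and deterministic data}
In this subsection $\pi$ is supported on $[-1,1]$, and $\y$ is arbitrary. Part (iii) below uses the parametrization of \cite{MS}, for which we assume that $\pm1$ belong to the support of $\pi$. For $u\in[-1,1]^p$, let $Q^u=\prod_iQ^u_i$, where $Q_i^u(\mathrm dx)\propto e^{h_ix-d_ix^2/2}\pi(\mathrm dx)$ and $h_i$ is chosen to make the mean equal to $u_i$. If $u_i=\pm1$, we take $Q_i^u=\delta_{u_i}$. Set $M_p(u)=\cL(Q^u)$, so that $R_p=\sup_uM_p(u)$.

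\begin{theorem}\label{thm:det}
Suppose $\pi$ is supported on $[-1,1]$, and write $T=T(A)$.
\begin{enumerate}
\item[(i)] For every $(\X,\y)$,
\[
\Delta_p\le10\,T+72\,T\log(1+p/T),
\]
where the right side is zero if $T=0$. If $\lambda_{\min}(A)\ge-1/12$, then $\Delta_p\le10\,T$.
\item[(ii)] Let $\pi$ be uniform on $\{-1,1\}$. For all integers $k\ge1$, $m\ge2$, there are data with $p=km$, $\frac12\le d_i\le1$ and $k/2\le T\le k$, such that $\Delta_p\ge c\,T\log(2+p/T)$. Here $c>0$ is an absolute constant.
\item[(iii)] Suppose that $T=o(p)$, and that there exists $\hat u\in[-1,1]^p$ with
\[
\limsup_{p\to\infty}\frac1p\Big[\sup_{\|u-\hat u\|^2\ge p\eta}M_p(u)-R_p\Big]<0\quad\text{for all }\eta>0.
\]
Then for every continuous $\zeta:[-1,1]\times[0,1]\to\R$ and every $\epsilon>0$,
\[
\limsup_{p\to\infty}\frac1p\log\mu\Big(\Big|\frac1p\sum_{i=1}^p\Big[\zeta\big(\beta_i,\tfrac ip\big)-\int\zeta\big(x,\tfrac ip\big)\,Q_i^{\hat u}(\mathrm dx)\Big]\Big|>\epsilon\Big)<0.
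\]
\end{enumerate}
\end{theorem}

Parts (i) and (iii) imply the corresponding parts of \cite[Theorem 1]{MS}. They weaken the first condition in \eqref{eq:MS} and drop the second. Part (iii) also drops the uniform integrability of the $d_i$ assumed there.

\begin{remark}
The proof of (i) applies to any quadratic Gibbs measure on $[-1,1]^p$ with a product reference measure, and so to all Ising models. The bound is always $O(\sqrt{p\,\tr(A^2)})$, which is the bound of \cite{Augeri}. It is of smaller order than both this and $\sqrt{p\|A\|_*}$ whenever $T=o(p)$. By (ii), the logarithm is needed for the worst response. By \eqref{eq:order}, it is absent on average.
\end{remark}

The spectral condition is also necessary for fixed data.

\begin{theorem}\label{thm:converse}
Let $\pi$ be supported on $[-1,1]$ and not a point mass. Suppose that $\frac1p\sum_i\delta_{d_i}$ is uniformly integrable, and that $\|\z\|_1+\sup_{u\in[-1,1]^p}\|Au\|_1=O(p)$. Then $\Delta_p=o(p)$ if and only if $\|A\|_*=o(p)$. If also $\|A\|=O(1)$, then $\Delta_p=o(p)$ if and only if $\tr(A^2)=o(p)$.
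\end{theorem}

If $\y=\X\beta_0+\varepsilon$ for a fixed $\beta_0\in[-1,1]^p$, the other hypotheses imply that $\|\z\|_1/p$ is bounded in probability.

\subsection{Applications}
In both examples, $\pi$ is a fixed prior that has a finite logarithmic moment and is not a point mass. The implied constants depend only on $\pi$.

\begin{corollary}\label{cor:gauss}
Let $\X$ have i.i.d.\ $N(0,1/n)$ entries, with $p\to\infty$ and $\log p=o(n)$. With probability tending to one over $\X$,
\[
\E\Delta_p\asymp\min(p^2/n,\;p).
\]
\end{corollary}

So the approximation is correct to leading order exactly when $p=o(n)$, and the expected gap vanishes exactly when $p^2=o(n)$.

\begin{corollary}\label{cor:equi}
Let $p\ge2$ and $\X^\T\X=(1-\rho)I+\rho\mathbf 1\mathbf 1^\T$, with $0\le\rho\le1$. Then $\E\Delta_p\asymp\min(\rho^2p^2,\rho p)$.
\end{corollary}

Here the approximation is correct to leading order exactly when $\rho\to0$. The conditions \eqref{eq:MS} require $\rho=O(1/p)$.

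\section{Discussions}\label{sec:disc}
\begin{itemize}
\item[(i)] The constant in Theorem \ref{thm:free}---We expect that $\sup_\pi\E\Delta_p=-\frac12\log\det C$, so that the flat prior is exactly the least favorable one. We prove this only up to a factor of two. The exact identity is proved only for $-\log\E e^{-\Delta_p}$, which is at most $\E\Delta_p$.
\item[(ii)] Misspecification---For unbounded priors, our bounds concern data drawn from \eqref{eq:model}. An extension to a fixed coefficient vector will presumably require the prior to put enough mass near that vector.
\item[(iii)] Conditional means---Part (ii) of \cite[Theorem 1]{MS} states that the vector of conditional means nearly maximizes $M_p$. It is a step towards the law of large numbers there. Our proof avoids this step, and we do not extend it.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}, Part (i)}
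For a probability measure $Q$ on $\R$, define its \emph{spread} by $\omega(Q)=\inf_{t\in\R}\int|x-t|\,Q(\mathrm dx)$. For $G\subseteq[p]$, let $A_G$ be the principal submatrix of $A$ indexed by $G$. Let $\varphi(x)=\max(-1,\min(x,1))$, so that $\psi(x)=x\varphi(x)$.

We use three lemmas. The first says that a product measure whose marginals are spread out can be improved by correlating its coordinates.

\begin{lemma}\label{lem:copula}
For $a,\kappa>0$ there exists $c_1=c_1(a,\kappa)>0$ with the following property. If $Q=\prod_iQ_i$, and if $\omega(Q_i)\ge a$ and $d_i\le\kappa$ for all $i\in G$, then $\dkl(Q\|\mu)\ge c_1T(A_G)$.
\end{lemma}

The second measures the effect of discarding the other coordinates.

\begin{lemma}\label{lem:matrix}
Let $w_i=\psi(A)_{ii}$, so that $\sum_iw_i=T(A)$. Then $0\le w_i\le2\max_jd_j$, and for every $G\subseteq[p]$,
\[
T(A_G)\ge\tfrac12T(A)-3\sum_{i\notin G}w_i.
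\]
\end{lemma}

The third will show that few marginals can have small spread. It says that a reward for small spread can be paid for by adding a little mass to the prior.

\begin{lemma}\label{lem:dominate}
Let $\pi$ not be a point mass, and let $\kappa>0$. There exist $a>0$, $s\in(0,1]$ and a measure $\nu$ with $\nu(\R)\le1/48$, depending only on $(\pi,\kappa)$, such that
\[
\int\big(hx-\tfrac d2x^2\big)Q(\mathrm dx)-\dkl(Q\|\pi)+r\mathbf 1\{\omega(Q)<a\}\le\log\int e^{hx-dx^2/2}\,(\pi+2r\nu)(\mathrm dx)
\]
for all $h\in\R$, $d\in(0,\kappa]$, $r\in[0,s]$, and all probability measures $Q$ with a finite second moment.
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}, Part (i)]
Write $T=T(A)$, and take $a,s,\nu$ from Lemma \ref{lem:dominate}. Set $r_i=sw_i/(2\kappa)\in[0,s]$ and $\pi_i^+=\pi+2r_i\nu$. Define
\[
Z_p^+=\int e^{-\frac12\|\y-\X\beta\|^2}\prod_i\pi_i^+(\mathrm d\beta_i),\qquad V=\log(Z_p^+/Z_p).
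\]
The density of $\y$ is $Z_p$ times the Gaussian normalizing factor. Hence
\begin{equation}\label{eq:V}
\E e^V=\prod_i\pi_i^+(\R)\le\exp\Big(\frac{sT}{48\kappa}\Big).
\end{equation}

Let $Q$ be a product measure with $\dkl(Q\|\mu)<\infty$. Since $\E_Q\|\X\beta\|^2<\infty$ and no column vanishes, each $Q_i$ has a finite second moment. If $u$ is the mean of $Q$, then
\begin{equation}\label{eq:expand}
\cL(Q)=-\tfrac12\|\y\|^2+\z^\T u-\tfrac12u^\T Au-\sum_i\Big[\frac{d_i}2\int x^2Q_i(\mathrm dx)+\dkl(Q_i\|\pi)\Big].
\end{equation}
Let $G=\{i:\omega(Q_i)\ge a\}$. We claim that
\begin{equation}\label{eq:reward}
\cL(Q)+\sum_{i\notin G}r_i\le\log Z_p^+.
\end{equation}
As $A$ has zero diagonal, the terms on the left that involve $Q_i$ form the left side of Lemma \ref{lem:dominate}. The parameters are $d=d_i$, $r=r_i$ and $h=z_i-(Au)_i$, and $h$ does not involve $Q_i$. Replace $Q_i$ by the probability measure proportional to $e^{hx-d_ix^2/2}\pi_i^+(\mathrm dx)$, replace $\pi$ by $\pi_i^+$ in the $i$th divergence, and delete the $i$th reward. The terms in question become the right side of Lemma \ref{lem:dominate}, so the total does not decrease. Do this for $i=1,\dots,p$ in turn, each time computing $h$ from the current means. We arrive at the functional \eqref{eq:elbo} for the reference measure $\prod_i\pi_i^+$. By Jensen's inequality this is at most $\log Z_p^+$, which proves \eqref{eq:reward}.

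By \eqref{eq:reward}, $\sum_{i\notin G}w_i\le(2\kappa/s)(\dkl(Q\|\mu)+V)$. Lemmas \ref{lem:copula} and \ref{lem:matrix} now give
\[
\dkl(Q\|\mu)\ge c_1\Big[\frac T2-\frac{6\kappa}s\big(\dkl(Q\|\mu)+V\big)\Big].
\]
Rearranging and taking the infimum over $Q$, we obtain, for every $\y$,
\[
\Delta_p\ge c_2\Big(\frac T2-\frac{6\kappa}sV\Big),\qquad c_2=\frac{c_1}{1+6\kappa c_1/s}.
\]
By \eqref{eq:V} and Jensen's inequality, $\E V\le sT/(48\kappa)$, so $\E\Delta_p\ge3c_2T/8$. By \eqref{eq:V} and Markov's inequality, $V\le sT/(24\kappa)$ outside an event of probability at most $e^{-sT/(48\kappa)}$. For such $V$ we have $\Delta_p\ge c_2T/4$. Take $c=\min(c_2/4,\,s/(48\kappa))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:copula}]
We may assume that $\dkl(Q\|\mu)<\infty$, so that $Q$ has finite second moments. For $i\in G$, let $t_i$ be a median of $Q_i$. Consider the function $\mathrm{sign}(x-t_i)$, with its value at $t_i$ chosen in $[-1,1]$ to make its mean zero. Its integral against $x\,Q_i(\mathrm dx)$ equals $\omega(Q_i)$. Multiplying by $a/\omega(Q_i)$ gives a function $f_i$ with
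\[
|f_i|\le1,\qquad\int f_i\,\mathrm dQ_i=0,\qquad\int xf_i(x)\,Q_i(\mathrm dx)=a.
\]
Let $M$ be the off-diagonal part of $\varphi(A_G)$, and write $T_G=T(A_G)$. Then
\[
\|M\|\le2,\qquad|M_{ij}|\le1,\qquad\|M\|_F^2\le T_G,\qquad\tr(A_GM)=T_G,
\]
where the last identity holds because $A_G$ has zero diagonal. For $0<\epsilon\le1/4$, let $\gamma\sim N(0,I-\epsilon M)$ in $\R^G$, and define
\[
\widetilde Q(\mathrm d\beta)=\E_\gamma\Big[\prod_{i\in G}\big(1+\mathrm{sign}(\gamma_i)f_i(\beta_i)\big)\Big]\,Q(\mathrm d\beta).
\]
This is a probability measure with the same one-dimensional marginals as $Q$.

The same construction with $\gamma\sim N(0,I)$ returns $Q$. By the data processing inequality,
\[
\dkl(\widetilde Q\|Q)\le\dkl\big(N(0,I-\epsilon M)\,\|\,N(0,I)\big)\le\tfrac12\epsilon^2T_G.
\]
Here we used $-x-\log(1-x)\le x^2$ for $|x|\le1/2$.

Given $\gamma$, the coordinates are independent, and the mean of $\beta_i$ is shifted by $a\,\mathrm{sign}(\gamma_i)$ for $i\in G$. Sheppard's formula $\E[\mathrm{sign}(\gamma_i)\mathrm{sign}(\gamma_j)]=\arcsin(\E\gamma_i\gamma_j)/\arcsin1$ therefore gives
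\[
\mathrm{Cov}_{\widetilde Q}(\beta_i,\beta_j)=-2\alpha\arcsin(\epsilon M_{ij})\quad(i\ne j\in G),\qquad\alpha:=\frac{a^2}{2\arcsin1}.
\]
All other covariances between distinct coordinates vanish.

Since the marginals agree, $\dkl(\widetilde Q\|\pi^{\otimes p})=\dkl(\widetilde Q\|Q)+\dkl(Q\|\pi^{\otimes p})$. Also $\cL(\widetilde Q)\le\log Z_p$. Thus
\begin{align*}
\dkl(Q\|\mu)\ge\cL(\widetilde Q)-\cL(Q)&=\alpha\sum_{i\ne j\in G}A_{ij}\arcsin(\epsilon M_{ij})-\dkl(\widetilde Q\|Q)\\
&\ge\big(\alpha\epsilon-\alpha\kappa\epsilon^3-\tfrac12\epsilon^2\big)T_G.
\end{align*}
The last step uses $|\arcsin x-x|\le|x|^3$ and $|A_{ij}|\le\sqrt{d_id_j}\le\kappa$. The choice $\epsilon=\min(1/4,\,\alpha/2,\,1/(2\sqrt\kappa))$ proves the lemma with $c_1=\alpha\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
Let $A_-$ be the negative part of $A$. Since $A\succeq-D$, we have $\|A_-\|\le\max_jd_j$. Since $A_{ii}=0$, we get $0\le w_i\le|A|_{ii}=2(A_-)_{ii}\le2\max_jd_j$.

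For symmetric matrices $H,M$ with $\|M\|\le1$, computing in an eigenbasis of $H$ shows that
\[
T(H)\ge\tr(HM)-\tfrac12\|M\|_F^2.
\]
We apply this to $A_G$ and $M_G$, where now $M=\varphi(A)$. Note that $\|M_G\|_F^2\le T(A)$. Let $\Pi$ be the coordinate projection onto $G^c$, and let $W=\sum_{i\notin G}w_i$. As $AM=MA=\psi(A)$,
\[
\tr(A_GM_G)=T(A)-2W+\|\Pi M\Pi\|_F^2+\tr\big(\Pi(A-M)\Pi M\big).
\]
Splitting $A-M$ into its positive and negative parts bounds the last trace in absolute value by $\tr(\Pi|A-M|)$. This is at most $W$, because $|A-M|\preceq\psi(A)$. Hence $\tr(A_GM_G)\ge T(A)-3W$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dominate}]
Fix closed bounded intervals $J_1,J_2$ of positive $\pi$-mass, at distance $\ell>0$ from each other. Choose $b$ large with $J_1\cup J_2\subseteq[-b,b]$, and then $h_0>0$ large, so that the measure
\[
\nu=2\,\pi|_{\{|x|>b\}}+e^{-h_0+\kappa(b+1)^2/2}\big(\delta_{b+1}+\delta_{-b-1}\big)
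\]
has mass at most $1/48$. Set
\[
q=\tfrac12e^{-2h_0b-\kappa b^2/2}\min\big(\pi(J_1),\pi(J_2)\big),\qquad a=q\ell/4,\qquad s=q^2/2.
\]
Let $Y_\pi$ and $Y_\nu$ be the integrals of $e^{hx-dx^2/2}$ against $\pi$ and $\nu$. Let $\tilde\pi$ be the probability measure $Y_\pi^{-1}e^{hx-dx^2/2}\pi(\mathrm dx)$. We must show that
\begin{equation}\label{eq:dom}
\log Y_\pi-\dkl(Q\|\tilde\pi)+r\mathbf 1\{\omega(Q)<a\}\le\log(Y_\pi+2rY_\nu).
\end{equation}
Since $e^r\le1+2r$ on $[0,1]$, this holds whenever $Y_\pi\le Y_\nu$. We consider three cases.

Suppose first that $|h|>h_0$. For $|x|\le b$,
\[
e^{hx-dx^2/2}\le e^{|h|b}\le e^{-h_0+\kappa(b+1)^2/2}\,e^{|h|(b+1)-d(b+1)^2/2}.
\]
So one of the two added atoms dominates the contribution of $[-b,b]$ to $Y_\pi$, and $Y_\pi\le Y_\nu$.

Suppose next that $\tilde\pi(|x|>b)\ge1/2$. Then $Y_\pi\le Y_\nu$, by the first term of $\nu$.

In the remaining case, $|h|\le h_0$ and $\tilde\pi([-b,b])>1/2$. Then $Y_\pi\le2e^{h_0b}$, so both $\tilde\pi(J_1)$ and $\tilde\pi(J_2)$ are at least $q$. If $\omega(Q)\ge a$, \eqref{eq:dom} is trivial. Otherwise, pick $t$ with $\int|x-t|\,Q(\mathrm dx)<a$. One of the two intervals is at distance at least $\ell/2$ from $t$, and so has $Q$-mass at most $2a/\ell=q/2$. Pinsker's inequality gives $\dkl(Q\|\tilde\pi)\ge q^2/2\ge r$, which proves \eqref{eq:dom}.
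\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}, Part (ii), and Theorem \ref{thm:free}}
Replacing $\beta_i$ by $\sqrt{d_i}\beta_i$ leaves $\Delta_p$ unchanged. The gap depends only on $(\X^\T\X,\z)$, so we may then assume that
\begin{equation}\label{eq:std}
\X=C^{1/2},\qquad\y=C^{1/2}\beta+g,\qquad g\sim N(0,I_p).
\end{equation}
The $\beta_i$ are independent, but their laws $\pi_i$ may now differ. We first treat compactly supported $\pi$, and remove this restriction at the end.

For $S\succeq0$, let $\cI(S)=I(\beta;S^{1/2}\beta+g)$, and let $I_i(s)=I_\pi(sd_i)$ be its scalar analogue for $\beta_i$. By sufficiency, any observation $H\beta+g$ with $H^\T H=S$ carries information $\cI(S)$. Likewise, two observations with independent noise and matrices $S,S'$ are equivalent to one with matrix $S+S'$.

We use the I-MMSE formula \cite[Theorem 2]{GSV}. For a random vector $\beta$ with finite second moments and a fixed matrix $H$,
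\begin{equation}\label{eq:immse}
\frac{\mathrm d}{\mathrm ds}I(\beta;\sqrt sH\beta+g)=\frac12\E\big\|H\beta-\E[H\beta\mid\sqrt sH\beta+g]\big\|^2.
\end{equation}
In the scalar case, $I_i'(s)=v_i(s)/2$, where $v_i(s)\le1/s$ is the minimum mean square error.

\begin{lemma}\label{lem:coupling}
For compactly supported $\pi$,
\[
\E\Delta_p\le\sum_iI_i(1)-\cI(C)+\tfrac12\|C^{1/2}-I\|_F^2.
\]
\end{lemma}

\begin{lemma}\label{lem:info}
For compactly supported $\pi$, the following hold.
\begin{enumerate}
\item[(i)] If $S\succ0$, then $\sum_iI_i(S_{ii})-\cI(S)\le\frac12\big(\sum_i\log S_{ii}-\log\det S\big)$.
\item[(ii)] If $P$ is an orthogonal projection and $S\succeq s(I-P)$, then $\cI(S+sP)-\cI(S)\le\sum_iP_{ii}I_i(s)$.
\end{enumerate}
\end{lemma}

Part (i) is the successive cancellation argument from communication theory \cite{TV}. Part (ii) rests on a form of the Zamir--Feder inequality \cite{ZF}. We include both proofs below.

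\begin{proof}[Proofs of Theorem \ref{thm:main}, Part (ii), and Theorem \ref{thm:free}]
Let $\theta_1,\dots,\theta_p$ be the eigenvalues of $C$, so that $\sum_j\theta_j=p$.

\emph{Proof of \eqref{eq:free} for compact support.} We may assume $C\succ0$. The first inequality follows from Lemma \ref{lem:coupling} and Lemma \ref{lem:info}(i) with $S=C$. The second follows by summing $(\sqrt{\theta_j}-1)^2\le\theta_j-1-\log\theta_j$.

\emph{Proof of Theorem \ref{thm:main}(ii) for compact support.} Write $T=T(C-I)$. Let $P$ be the spectral projection of $C$ for the eigenvalues below $1/2$, so that $\tr P\le4T$. Set $S=C+P/2$. Since $C\succeq\frac12(I-P)$, Lemma \ref{lem:info}(ii) gives
\[
\cI(S)-\cI(C)\le4T\,I_\pi(\kappa).
\]
The eigenvalues $\theta_j'$ of $S$ satisfy $\theta_j'\ge1/2$ and $|\theta_j'-1|\le|\theta_j-1|$. Also $S_{ii}\ge1$ and $\log S_{ii}\le S_{ii}-1$. By Lemma \ref{lem:info}(i),
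\[
\sum_iI_i(1)-\cI(S)\le\tfrac12\sum_j\big(\theta_j'-1-\log\theta_j'\big)\le\tfrac12T,
\]
because $x-\log(1+x)\le\psi(x)$ for $x\ge-1/2$. Finally, $(\sqrt\theta-1)^2\le\psi(\theta-1)$ for $\theta\ge0$, so the last term in Lemma \ref{lem:coupling} is at most $T/2$. Adding the three bounds gives the claim.

\emph{General priors.} Let $\pi^L$ be $\pi$ conditioned on $[-L,L]$, and let $\Delta_p^L$ be the corresponding gap, in the original coordinates. The new posterior is $\mu$ conditioned on $[-L,L]^p$. Hence
\[
\Delta_p^L\ge\Delta_p+\log\mu([-L,L]^p),
\]
and $\liminf_{L\to\infty}\Delta_p^L\ge\Delta_p$ for every $\y$. The densities of $\y$ also converge pointwise. By Fatou's lemma, $\E\Delta_p$ is at most the lower limit of the expected gaps in the truncated models. Conditioning on the indicator of $[-L,L]$ shows that $I_{\pi^L}(\kappa)\le I_\pi(\kappa)/\pi([-L,L])$. Both bounds therefore extend to all $\pi$.

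\emph{Proof of \eqref{eq:order}.} The quantity $I_\pi(\kappa)$ is at most the $\pi$-average of the divergence from $N(\sqrt\kappa\,x,1)$ to the standard Cauchy law. This is finite if $\pi$ has a logarithmic moment. Since $C-I=D^{-1/2}AD^{-1/2}$, each singular value of $C-I$ is at most $\kappa$ times the corresponding singular value of $A$. Thus $T(C-I)\le\kappa^2T(A)$.

\emph{The last display of Theorem \ref{thm:free}.} The lower bounds on both suprema follow from \eqref{eq:gauss}. It remains to show that $-\log\E e^{-\Delta_p}\le-\frac12\log\det C$ when $C\succ0$. In \eqref{eq:std}, set $x=C^{-1/2}\y$, so that $x\mid\beta\sim N(\beta,C^{-1})$. Let $\Gamma$ be the law of $(\beta,x)$. Let $\widetilde\Gamma$ be the law obtained by taking $x\mid\beta\sim N(\beta,I)$ instead. Then $\dkl(\widetilde\Gamma\|\Gamma)=-\frac12\log\det C$, because $\tr\,C=p$. Under $\widetilde\Gamma$, the conditional law of $\beta$ given $x$ is a product measure. The chain rule and the Gibbs variational principle give
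\[
\dkl(\widetilde\Gamma\|\Gamma)\ge\dkl(\widetilde\Gamma_x\|\Gamma_x)+\E_{\widetilde\Gamma}\Delta_p\ge-\log\E e^{-\Delta_p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
Using the same $\beta$ and $g$ as in \eqref{eq:std}, set $\xi=\beta+g$. Let $Q_i$ be the conditional law of $\beta_i$ given $\xi_i$, and let $u_i$ be its mean. The random product measure $Q=\prod_iQ_i$ is not a function of $\y$. Nevertheless, $R_p\ge\cL(Q)$ holds for every realization.

The errors $e_i=\beta_i-u_i$ are independent and centered, and $e_i$ depends only on $(\beta_i,g_i)$. Writing $v_i=v_i(1)\le1$, we have
\[
\E e_i^2=\E\,\mathrm{Var}(Q_i)=v_i,\qquad\E\,\dkl(Q_i\|\pi_i)=I_i(1).
\]
As $e_i$ is orthogonal to functions of $\xi_i$, we also have $\E[g_ie_i]=-\E[\beta_ie_i]=-v_i$. Now $\y-\X u=g+C^{1/2}e$ and $C_{ii}=1$, so
\[
\E\,\E_{\beta'\sim Q}\|\y-\X\beta'\|^2=\E\|g+C^{1/2}e\|^2+\sum_iv_i=p+2\sum_i\big(1-(C^{1/2})_{ii}\big)v_i.
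\]
By the definition of mutual information, $\E\log Z_p=-p/2-\cI(C)$. Therefore
\[
\E\Delta_p\le\E\log Z_p-\E\cL(Q)=\sum_iI_i(1)-\cI(C)+\sum_i\big(1-(C^{1/2})_{ii}\big)v_i.
\]
Since $(C^{1/2})_{ii}\le1$, the last sum is at most $p-\tr\,C^{1/2}=\frac12\|C^{1/2}-I\|_F^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:info}]
(i) Write $S=L^\T L$ with $L$ lower triangular, and let $Y=L\beta+g$. Then $L_{ii}^2\le S_{ii}$ and $\prod_iL_{ii}^2=\det S$. By the chain rule and independence,
\[
\cI(S)=\sum_iI(\beta_i;Y\mid\beta_1,\dots,\beta_{i-1})\ge\sum_iI(\beta_i;Y_i\mid\beta_1,\dots,\beta_{i-1})=\sum_iI_i(L_{ii}^2).
\]
As $I_i'(s)\le1/(2s)$, we have $I_i(S_{ii})-I_i(L_{ii}^2)\le\frac12\log(S_{ii}/L_{ii}^2)$. Summing over $i$ gives the claim.

(ii) Let $Y_1,Y_2,Y_3$ be observations with independent noise and matrices $sP$, $s(I-P)$ and $S-s(I-P)$. Conditioning reduces the differential entropy of $Y_1$, so
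\[
\cI(S+sP)-\cI(S)=I(\beta;Y_1\mid Y_2,Y_3)\le I(\beta;Y_1\mid Y_2)=\sum_iI_i(s)-\cI(s(I-P)).
\]
For each $t>0$, the observation $\sqrt t(I-P)\beta+g$ can be simulated from $\sqrt t\beta+g$. Under the latter, the error covariance of $\beta$ is $\mathrm{diag}(v_i(t))$. Thus \eqref{eq:immse} gives
\[
\frac{\mathrm d}{\mathrm dt}\cI(t(I-P))\ge\frac12\sum_i(1-P_{ii})v_i(t).
\]
Integrating, $\cI(s(I-P))\ge\sum_i(1-P_{ii})I_i(s)$, which completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:det} and \ref{thm:converse}}
Let $\rho=\prod_i\rho_i$ be any product probability measure on $[-1,1]^p$. For a symmetric matrix $H$, a vector $h$, and a product measure $Q$ with mean $u$, define
\[
\cM_{H,h}(Q)=-\tfrac12u^\T Hu+h^\T u-\dkl(Q\|\rho).
\]
If $\rho_i\propto e^{-d_ix^2/2}\pi$, then \eqref{eq:expand} shows that $\cL$ and $\cM_{A,\z}$ differ by a constant. The following two lemmas are standard in substance. The second is a form of the Hanson--Wright inequality.

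\begin{lemma}\label{lem:stationary}
The functional $\cM_{H,h}$ has a maximizer $Q$ among product measures. If $u$ is its mean, then $Q(\mathrm d\beta)\propto e^{(h-Hu)^\T\beta}\rho(\mathrm d\beta)$, and
\[
\int e^{-\frac12\beta^\T H\beta+h^\T\beta}\rho(\mathrm d\beta)=e^{\cM_{H,h}(Q)}\,\E_Q\,e^{-\frac12(\beta-u)^\T H(\beta-u)}.
\]
\end{lemma}

\begin{lemma}\label{lem:HW}
Let $Q$ be a product measure on $[-1,1]^p$ with mean $u$. If $B$ is symmetric and $\|B\|\le1/12$, then
\[
\log\E_Q\,e^{-\frac12(\beta-u)^\T B(\beta-u)}\le\tfrac12\sum_i\max(-B_{ii},0)+8\|B\|_F^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:det}]
\emph{Proof of Part (i).} We prove, for every product measure $\rho$ on $[-1,1]^p$, that
\begin{equation}\label{eq:general}
\log\int e^{-\frac12\beta^\T A\beta+\z^\T\beta}\rho(\mathrm d\beta)\le R+10T+72T\log(1+p/T),\qquad R:=\sup_Q\cM_{A,\z}(Q).
\end{equation}
We remove the large negative eigenvalues by a Hubbard--Stratonovich transform. A similar spectral splitting is used for sampling in \cite{KLR}.

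Assume $T>0$, and let $\delta=1/12$. Let $B$ be obtained from $A$ by clipping its eigenvalues to $[-\delta,\delta]$. Set $N=(-A-\delta I)_+$ and $N'=(A-\delta I)_+$, so that $A=B+N'-N$. Since $(|x|-\delta)_+\le3\psi(x)$ for all $x$,
\[
\tr N\le3T,\qquad\tr N'\le3T,\qquad\|B\|_F^2\le T,\qquad k:=\mathrm{rank}\,N\le144T.
\]
Also $A+N\succeq B$, and $-B_{ii}\le N'_{ii}$ because $A_{ii}=0$.

For $g\sim N(0,I_p)$, we have $e^{\frac12\beta^\T N\beta}=\E_ge^{g^\T N^{1/2}\beta}$. For each $g$, apply Lemma \ref{lem:stationary} with $H=A+N$ and $h=\z+N^{1/2}g$, and then apply Lemma \ref{lem:HW}. The left side of \eqref{eq:general} is at most
\[
\tfrac{19}2T+\log\E_g\exp\Big(\sup_Q\cM_{A+N,\,\z+N^{1/2}g}(Q)\Big).
\]
If $N=0$, the second term is $R$. This proves the claim for $\lambda_{\min}(A)\ge-1/12$.

Otherwise, let $r=T/p$. Since $\|u\|^2\le p$, completing the square gives
\begin{align*}
\cM_{A+N,\,\z+N^{1/2}g}(Q)&\le R+\tfrac12rp-\tfrac12u^\T(N+rI)u+g^\T N^{1/2}u\\
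&\le R+\tfrac12T+\tfrac12g^\T N(N+rI)^{-1}g.
\end{align*}
The exponential of the last term has expectation $\det(I+N/r)^{1/2}$. The logarithm is concave, and $k\mapsto k\log(1+x/k)$ is increasing for $x>0$. Hence
\[
\log\det(I+N/r)\le k\log\Big(1+\frac{\tr N}{kr}\Big)\le144T\log\Big(1+\frac p{48T}\Big).
\]
This proves \eqref{eq:general}.

\emph{Proof of Part (ii).} We use copies of the critical Curie--Weiss model, whose logarithmic gap is well known; see \cite[Example 1]{Eldan}. Let $\y=0$, and let $\X$ be block diagonal with $k$ blocks $I_m-\mathbf 1\mathbf 1^\T/m$. Each block of $A$ has the eigenvalue $-(m-1)/m$ once and the eigenvalue $1/m$ with multiplicity $m-1$. Thus $T=k(m-1)/m$ and $d_i=1-1/m$.

The gap is additive over blocks, so consider one block, with $\rho$ uniform on $\{-1,1\}^m$. Pinsker's inequality gives $\dkl(Q\|\rho)\ge\|u\|^2/2$, while $-A\preceq I$. Hence $\cM_{A,0}\le0$. On the other hand, $\log\cosh x\ge x^2/2-x^4/12$, so for $g\sim N(0,1)$,
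\[
\int e^{-\frac12\beta^\T A\beta}\rho(\mathrm d\beta)=e^{-1/2}\,\E\cosh^m(g/\sqrt m)\ge e^{-1/2}\,\E e^{g^2/2-g^4/(12m)}=c'm^{1/4},
\]
with $c'>0$ absolute. The gap of one block is therefore at least $\frac14\log m+\log c'$. It is also positive for each $m\ge2$, since the infimum is attained and the posterior is not a product measure. So $\Delta_p\ge c''k\log m$ for an absolute $c''>0$. The claim follows because $p/T\le2m$.

\emph{Proof of Part (iii).} By uniform approximation and scaling, we may assume that $|\zeta|\le1$ and that $\zeta$ is $K$-Lipschitz in its first argument. Let $F(\beta)$ be the sum over $i$ in the statement.

Each $Q_i^u$ is stochastically increasing in $u_i$, since the exponential family has a monotone likelihood ratio. The monotone coupling gives
\[
|\E_{Q^u}F|\le\min\big(2p,\,K\|u-\hat u\|_1\big).
\]
Fix $s>0$. Apply \eqref{eq:general} with $\rho_i\propto e^{s\zeta(x,i/p)-d_ix^2/2}\pi$, and use $\log Z_p\ge R_p$. We get
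\[
\log\E_\mu e^{sF}\le\sup_{Q=\prod_iQ_i}\big[\cL(Q)+s\E_QF\big]-R_p+o(p).
\]
Let $Q$ be a product measure with mean $u$ and $\cL(Q)>-\infty$. Then $\cL(Q)=M_p(u)-\dkl(Q\|Q^u)$, by \eqref{eq:expand} and the exponential form of $Q^u$. The Gibbs variational principle and Hoeffding's lemma give
\[
\cL(Q)+s\E_QF\le M_p(u)+\log\E_{Q^u}e^{sF}\le M_p(u)+s\E_{Q^u}F+\tfrac12s^2p.
\]
Choose $\eta>0$ with $K\sqrt\eta\le\epsilon/4$. There exists $\gamma>0$ such that, for all large $p$, we have $M_p(u)\le R_p-\gamma p$ whenever $\|u-\hat u\|^2\ge p\eta$. Take $s=\min(\gamma,\epsilon)/2$. Whether or not $\|u-\hat u\|^2\ge p\eta$, the last display is then at most $R_p+s\epsilon p/2$. By Markov's inequality, $\mu(F>\epsilon p)\le\exp(-s\epsilon p/2+o(p))$. The same argument applies to $-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Sufficiency follows from Theorem \ref{thm:det}(i) and \eqref{eq:nuclear}. For necessity, suppose that $\Delta_p=o(p)$, and let $Q$ be an optimal product measure, with mean $u$. By Lemma \ref{lem:stationary}, $Q_i\propto e^{h_ix-d_ix^2/2}\pi$ with $h=\z-Au$. By hypothesis, $\|h\|_1+\sum_id_i=O(p)$.

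Fix $\epsilon\in(0,1)$. There exists $\kappa$, free of $p$, such that $G=\{i:|h_i|\le\kappa,\ d_i\le\kappa\}$ omits at most $\epsilon p$ indices. For $i\in G$ we have $\mathrm dQ_i/\mathrm d\pi\ge e^{-3\kappa}$, so $\omega(Q_i)\ge e^{-3\kappa}\omega(\pi)>0$. Lemma \ref{lem:copula} gives $T(A_G)=o(p)$.

By interlacing, $A$ has at most $\epsilon p+o(p)$ eigenvalues below $-\epsilon$. Since $-A\preceq D$, the $j$th largest eigenvalue of $-A$ is at most the $j$th largest of the $d_i$. As $\tr A=0$, for large $p$,
\[
\tfrac12\|A\|_*=\tr A_-\le\epsilon p+\max_{|J|\le2\epsilon p}\sum_{i\in J}d_i.
\]
Divide by $p$, and let $p\to\infty$ and then $\epsilon\to0$. Uniform integrability gives $\|A\|_*=o(p)$. The last assertion follows from \eqref{eq:nuclear} and $\tr(A^2)\le\|A\|\,\|A\|_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stationary}]
The product measures on $[-1,1]^p$ form a weakly compact set, on which $\cM_{H,h}$ is upper semicontinuous. So a maximizer $Q$ exists. Let $Q'\propto e^{(h-Hu)^\T\beta}\rho$, and set $Q^t=\prod_i((1-t)Q_i+tQ_i')$. By convexity of the divergence in each coordinate,
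\[
\cM_{H,h}(Q^t)-\cM_{H,h}(Q)\ge t\,\dkl(Q\|Q')-O(t^2)\qquad(t\downarrow0).
\]
Hence $Q=Q'$, and $\log(\mathrm dQ/\mathrm d\rho)=(h-Hu)^\T(\beta-u)+\dkl(Q\|\rho)$. Expanding the exponent around $u$ gives the identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:HW}]
Let $x=\beta-u$, and let $B_0$ be the off-diagonal part of $B$, so that $\|B_0\|\le1/6$. Since $0\le x_i^2\le4$ and $\E x_i^2\le1$, Hoeffding's lemma gives
\[
\log\E e^{-\sum_iB_{ii}x_i^2}\le\sum_i\big[\max(-B_{ii},0)+2B_{ii}^2\big].
\]
We use the decoupling inequality \cite[Theorem 6.1.1]{Ver}. If $x$ has independent centered coordinates, $x'$ is an independent copy and $H$ has zero diagonal, then $\E e^{x^\T Hx}\le\E e^{4x^\T Hx'}$. Hoeffding's lemma also gives $\E e^{t^\T x}\le e^{\|t\|^2/2}$. Applying this bound twice, with $g\sim N(0,I_p)$,
\[
\E e^{-x^\T B_0x}\le\E e^{8\|B_0x\|^2}=\E e^{4g^\T B_0x}\le\E e^{8\|B_0g\|^2}=\det(I-16B_0^2)^{-1/2}\le e^{16\|B_0\|_F^2}.
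\]
The Cauchy--Schwarz inequality combines the two estimates.
\end{proof}

\appendix
\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
By \eqref{eq:nuclear} and \eqref{eq:order}, (a) implies (b). By Markov's inequality, (b) implies (c). If (a) fails, then $T(A)\ge\epsilon p$ along a subsequence, for some $\epsilon>0$. Theorem \ref{thm:main}(i) gives $\P(\Delta_p\ge c\epsilon p)\to1$ along this subsequence, so (c) fails. This step uses only the upper bound on the $d_i$. Next, $T(A)=\tr(A^2)$ whenever either quantity is at most one, so \eqref{eq:order} gives the criterion for $\E\Delta_p\to0$. For priors on $[-1,1]$, Theorem \ref{thm:det}(i) shows that (a) implies $\sup_\y\Delta_p=o(p)$, which in turn implies (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
All statements below hold with probability tending to one. Since $\log p=o(n)$, chi-square tail bounds put every $d_i$ in $[1/2,2]$. By \eqref{eq:order}, it suffices to estimate $T(A)$.

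If $p\le2n$, then $\|\X\|\le3$, so $T(A)\asymp\tr(A^2)$. The variable $\tr(A^2)$ has mean $p(p-1)/n$. Its variance is $O(p^3/n^2)$, because entries with disjoint index pairs are independent. Chebyshev's inequality gives $T(A)\asymp p^2/n$.

If $p>2n$, then $v^\T Av\le-\|v\|^2/2$ on the kernel of $\X$, which has dimension at least $p/2$. Thus $p/8\le T(A)\le\|A\|_*\le2\,\tr D\le4p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
The matrix $A$ has the eigenvalue $(p-1)\rho$ once and the eigenvalue $-\rho$ with multiplicity $p-1$. Hence $T(A)=\psi((p-1)\rho)+(p-1)\rho^2\asymp\min(\rho^2p^2,\rho p)$, and \eqref{eq:order} applies with $\kappa=1$.
\end{proof}

\end{document}
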